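\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ind}[1]{\mathbb I\{#1\}}
\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\xhdr}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\dist}{dist}

\title{Optimal Regret for Feature-Based Bilateral Trade,\\ with Two Bits or One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In feature-based bilateral trade, a platform sees an adversarial context in $\R^d$ and quotes prices to a seller and a buyer. Their valuations are unknown linear functions of the context, plus independent noise of unknown law. For noise with bounded densities, Gaucher et al.\ obtained regret $\wt O(d^{2/3}T^{2/3})$ with two-bit feedback. With one-bit feedback and global budget balance they obtained $\wt O(T^{3/4})$, provided that the market is sufficiently active.

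First, we show that the minimax regret with two bits is $\wt\Theta(\min\{d^{1/3}T^{2/3},T^{4/5}\})$. Then, we give a polynomial-time algorithm with regret $\wt O(d^{1/3}T^{2/3})$ under one-bit feedback and global budget balance. It needs neither an active market nor densities. Finally, we show that with bounded densities one bit suffices for regret $\wt O(d^{2/3}T^{2/3})$ even if no trade may ever be subsidized. Our lower bound holds for known noise laws and without any budget constraint.
\end{abstract}

\section{Introduction}

In online bilateral trade \cite{CB}, an intermediary meets a fresh seller and a fresh buyer in each of $T$ rounds. Their valuations $s_t$ and $b_t$ are hidden. The intermediary offers $p_t$ to the seller, asks $q_t$ of the buyer, and is credited with the \emph{gain from trade}
\[
(b_t-s_t)\,\ind{s_t\le p_t}\,\ind{q_t\le b_t}.
\]
It sees either both answers (two bits) or only whether the trade took place (one bit). Neither signal reveals the gain.

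Gaucher, Bernasconi, Castiglioni, Celli and Perchet \cite{G} introduced a version in which valuations are noisy linear functions of an observed context $x_t\in\R^d$. Their main theorem gives regret $O((dT\log T)^{2/3})$ with two bits, a single price per round, and bounded noise densities. The exponent of $T$ is optimal, but the dependence on $d$ was left open. With one bit they allow subsidies paid out of earlier profits. They then obtain $\wt O(T^{3/4})$ if $\sum_{\tau\le t}(b_\tau-s_\tau)$ grows linearly in $t$, and indicate a bound of $\wt O(T^{7/8})$ otherwise. We determine the dependence on $d$ and show that losing the second bit need not increase the regret.

\subsection{Our contributions}

Let $A\ge1$ bound the norms of the unknown parameters. The model of \cite{G} corresponds to $A=1$.

\begin{itemize}
\item With two bits, strong budget balance and bounded densities, the minimax regret is
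\[
\wt\Theta\big(\min\{d^{1/3}T^{2/3},\ A^{2/5}T^{4/5},\ T\}\big)
\]
for all $d$, $A$ and $T$ (Theorems~\ref{thm:two} and~\ref{thm:lower}). The lower bound also applies to learners that know the noise laws and have no budget constraint.
\item Our main result is a polynomial-time algorithm with expected regret $\wt O(d^{1/3}T^{2/3})$ under one-bit feedback and global budget balance (Theorem~\ref{thm:global}). It makes no assumption on market activity, and the noise may have arbitrary atoms. The bound is optimal up to logarithms whenever $d\le\min\{T,A^{6/5}T^{2/5}\}$.
\item With bounded densities, subsidies are unnecessary for the rate $T^{2/3}$. One bit and weak budget balance give expected regret $\wt O(d^{2/3}T^{2/3})$ (Theorem~\ref{thm:weak}).
\end{itemize}

\begin{table}[h]
\centering\small
\begin{tabular}{llccc}
\toprule
Feedback & Noise & Strong balance & Weak balance & Global balance\\
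\midrule
two bits & bounded density & $d^{1/3}T^{2/3}$ & $d^{1/3}T^{2/3}$ & $d^{1/3}T^{2/3}$\\
one bit & bounded density & $T$ \cite{CB} & $[d^{1/3},d^{2/3}]\cdot T^{2/3}$ & $d^{1/3}T^{2/3}$\\
either & arbitrary & $T$ \cite{CB} & $T$ \cite{CB,CJLZ} & $d^{1/3}T^{2/3}$\\
\bottomrule
\end{tabular}
\caption{Minimax regret up to logarithms, for $d\le\min\{T,A^{6/5}T^{2/5}\}$ and a large fixed density bound. Entries without a citation are proved here.}
\end{table}

Some gaps remain. Theorem~\ref{thm:weak} is a factor $d^{1/3}$ above the lower bound, and its algorithm is not computationally efficient. We do not determine the one-bit rate for $d>A^{6/5}T^{2/5}$, or the optimal dependence on the density bound.

\subsection{Related works}

\xhdr{Online bilateral trade.} Without contexts, Cesa-Bianchi et al.\ \cite{CB} proved that the two-bit rate is $T^{2/3}$ for independent valuations with bounded densities. For one bit and weak budget balance they obtained $\wt O(T^{3/4})$, and we know of no better bound even in that special case. Bernasconi et al.\ \cite{BCCF} introduced global budget balance. We borrow their idea of financing exploration with a bandit algorithm that maximizes profit over geometrically spaced spreads. Chen, Jin, Lu and Zhang \cite{CJLZ} reached $\wt\Theta(T^{2/3})$ with one bit and global budget balance for independent valuations without contexts. The idea of estimating a distribution function as a product of ratios on dyadic scales is theirs. They also show that correlated valuations force regret $\Omega(T^{3/4})$, so independence cannot be dropped.

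\xhdr{Contextual bilateral trade.} From \cite{G} we take the decomposition of the expected gain (which originates in \cite{CB}), exploration triggered by leverage, and the pooling of observations across contexts. The gap in $d$ in their result is also noted in \cite{BCC}. Cosson et al.\ \cite{C1,C2} sharpen the bounds for \emph{noiseless} linear valuations, and \cite{C1} lists noisy models as a future direction. As in \cite{C1}, our weakly balanced algorithm charges exploration to the trades that it observes. Coccia et al.\ \cite{CBC} treat valuations that are Lipschitz in the context.

\xhdr{Feature-based pricing.} Tullii et al.\ \cite{TGMP} obtain $\wt O(T^{2/3})$ for one-sided pricing with Lipschitz noise. Xu and Wang \cite{XW} allow atoms when the contexts are i.i.d.\ and well conditioned. At our finest scale we use their device of moving to a safer neighbouring price once a grid point is well estimated.

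\section{Preliminaries}

\xhdr{Notations.} Throughout, $T\ge3$ and $\ell=\log(AT)$. We write $X\lesssim Y$ or $X=O(Y)$ if $X\le CY$ for a universal constant $C$. The symbols $\wt O$ and $\wt\Theta$ hide powers of $\ell$. We set $\|x\|_V=\sqrt{x^\top Vx}$ and write $\cU(W)$ for a uniform point of $W$. A quantity in round $t$ is \emph{predictable} if it is determined by the instance and the earlier rounds. We write $\E_t$ for the expectation given those rounds.

\xhdr{Valuations.} An oblivious adversary fixes $x_1,\dots,x_T$, and the learner sees $x_t$ before pricing. The valuations are
\[
s_t=m^s_t+\xi^s_t,\qquad b_t=m^b_t+\xi^b_t,\qquad\text{where } m^s_t=x_t^\top\theta^s,\quad m^b_t=x_t^\top\theta^b.
\]

\begin{assumption}\label{as:model}
We have $\|x_t\|\le1$, $\|\theta^s\|,\|\theta^b\|\le A$ and $|m^s_t|,|m^b_t|\le\frac12$. The sequences $(\xi^s_t)$ and $(\xi^b_t)$ are each i.i.d., independent of one another, centered, and supported in $[-\frac12,\frac12]$.
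\end{assumption}

\begin{assumption}\label{as:dens}
Both noise laws have densities bounded by $L$ (so $L\ge1$).
\end{assumption}

Assumption~\ref{as:model} is always in force, and Assumption~\ref{as:dens} only where stated. After rescaling, the noisy model of \cite{G} satisfies both with $A=1$. The learner knows $T$, $A$ and, where relevant, $L$.

\xhdr{Feedback and budget.} Two-bit feedback is the pair $(\ind{s_t\le p_t},\ind{q_t\le b_t})$. One-bit feedback is its product. Budget balance is \emph{strong} if $p_t=q_t$ for all $t$, and \emph{weak} if $p_t\le q_t$ for all $t$. It is \emph{global} if the total profit $\sum_t(q_t-p_t)\ind{s_t\le p_t}\ind{q_t\le b_t}$ is almost surely nonnegative.

\xhdr{Regret.} Define
\[
F(u)=\Prob(\xi^s\le u),\quad D(v)=\Prob(\xi^b\ge v),\quad J(u)=\E(u-\xi^s)^+,\quad I(v)=\E(\xi^b-v)^+.
\]
Let $F_t,J_t$ be the translates of $F,J$ by $m^s_t$, so that $F_t(p)=F(p-m^s_t)$. Let $D_t,I_t$ be the translates of $D,I$ by $m^b_t$. Since $b-s=(b-q)+(p-s)+(q-p)$, the expected gain from trade is
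\begin{equation}\label{eq:gft}
G_t(p,q)=F_t(p)I_t(q)+D_t(q)J_t(p)+(q-p)F_t(p)D_t(q).
\end{equation}
As in \cite{G}, the benchmark is $\opt_t=\max_{p\le q}G_t(p,q)$. It is attained at a single price $r^*_t\in[-1,1]$. The regret is $R_T=\sum_t(\opt_t-G_t(p_t,q_t))$.

The functions $I$ and $J$ are $1$-Lipschitz, and $I_t(q)\le2D_t(q)$ for $q\ge-1$. Under Assumption~\ref{as:dens}, $G_t$ is $2L$-Lipschitz in each argument. The map $(s,b,p,q)\mapsto(-b,-s,-q,-p)$ exchanges the agents. We often describe a construction for one agent and obtain its \emph{mirror image} through this map.

Each algorithm has a precision $\eps$, rounded to a power of two, and uses the grid $\cG=\eps\mathbb Z\cap[-1,1]$. We may assume $1/T\le\eps\le1/32$, since otherwise a constant price already meets the stated bound.

\section{Warm-up: two-bit feedback, strong budget balance}\label{sec:two}

\subsection{Building blocks: probes, locators and counters}

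The lemmas of this subsection are proved in Appendix~\ref{app:blocks}.

\xhdr{Probes.} A \emph{probe} picks an agent by a fair coin, draws $U=\cU([-1,1])$, and learns whether that agent accepts $U$. With two bits it posts $(U,U)$. With one bit it posts $(U,-1)$ or $(1,U)$, at a deficit of at most $2$. Put $Y^s=2-4\ind{s_t\le U}$ if the seller is picked and $Y^s=0$ otherwise. Put $Y^b=4\ind{U\le b_t}-2$ if the buyer is picked and $Y^b=0$ otherwise. Then $\E_tY^s=m^s_t$ and $\E_tY^b=m^b_t$.

\xhdr{Locators.} A round is \emph{$\eta$-aligned} if it comes with predictable estimates $\wh m^s_t,\wh m^b_t\in[-\frac12,\frac12]$ within $\eta$ of $m^s_t,m^b_t$. A \emph{locator} of precision $\eta\le1$ maintains $V=A^{-2}\mathrm{Id}+\sum_\tau x_\tau x_\tau^\top$, where $\tau$ ranges over the probes given to it. It outputs $\wh m^s_t=x_t^\top V^{-1}\sum_\tau x_\tau Y^s_\tau$, clipped to $[-\frac12,\frac12]$, and likewise $\wh m^b_t$. It is \emph{ready} if $\|x_t\|_{V^{-1}}\le\eta/(7\sqrt\ell)$.

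This threshold is larger than the one in \cite{G} by a factor of order $\sqrt d$. We can afford this because we keep the design independent of the responses, as in Auer's \textsc{SupLinRel} \cite{Auer}.

\begin{lemma}\label{lem:loc}
Suppose that a locator receives probes only when it is not ready. Suppose also that the set of rounds in which it receives them does not depend on the draws or outcomes of these probes. Then it receives $O(d\ell^2/\eta^2)$ probes. With probability at least $1-4T^{-3}$, every round in which it is ready is $\eta$-aligned.
\end{lemma}

Given $n_0=\lceil\ell/\eps^2\rceil$ further probes, called \emph{integral probes}, define
\[
\wh J(u)=\frac4{n_0}\sum_\tau\ind{\text{seller picked},\ s_\tau\le U_\tau\le\wh m^s_\tau+u}\quad\text{for }|u|\le\tfrac12,
\]
and $\wh J(u)=u^+$ otherwise. Put $\wh J_t(r)=\wh J(r-\wh m^s_t)$, and let $\wh I_t$ be the mirror image.

\begin{lemma}\label{lem:int}
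With probability $1-O(T^{-3})$, if the integral probes are made in $\eps$-aligned rounds, then $\|\wh J_t-J_t\|_\infty+\|\wh I_t-I_t\|_\infty\lesssim\eps$ in all later $\eps$-aligned rounds.
\end{lemma}

\xhdr{Counters.} A \emph{counter} stores the number $N$ and the average $\wh y$ of the bits it has received, with $\wh y=0$ if $N=0$. The \emph{mean} of a bit is its expectation given the past and given that the counter receives a bit in that round. Let $\beta(N)=\min\{1,2\sqrt{\ell/N}\}$ and $\beta(0)=1$. Each of our algorithms has $O(T^3)$ potential counters.

\begin{lemma}\label{lem:count}
(a) With probability $1-O(T^{-4})$, at all times and for every nonempty counter, $\wh y$ is within $\beta(N)$ of the average of the means of its bits.

(b) Fix $\pi\in(0,1]$. Suppose that in round $t$ a predictable counter, currently holding $N_t$ bits, receives a bit with conditional probability $\pi w_t$, where $w_t\in[0,1]$. If $K$ distinct counters occur, then $\E\sum_tw_t\beta(N_t)\lesssim\sqrt{\ell T\,\E[K]/\pi}$.
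\end{lemma}

\xhdr{Failure events.} In each analysis, all the high-probability statements hold together with probability $1-O(T^{-2})$. Whether one of them has failed by the start of round $t$ is predictable. We therefore argue only about the rounds before the first failure. The others add $O(1)$ to the expected regret.

\subsection{The optimal two-bit rate}

\begin{algo}\label{alg:two}
Keep a locator of precision $\eps$. In round $t$:
\begin{enumerate}
\item If the locator is not ready, give it a probe.
\item Otherwise, if fewer than $n_0$ integral probes have been made, make one.
\item Otherwise, associate with each $r\in\cG$ the seller's counter of index $\lceil(r-\wh m^s_t)/\eps\rceil$, and set $\ol F(r)=\min\{1,\wh y+\beta(N)\}$. Let $\ol D(r)$ be the mirror image. Post to both agents a maximizer of $\ol F(r)\wh I_t(r)+\ol D(r)\wh J_t(r)$, and give each answer to the corresponding counter.
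\end{enumerate}
\end{algo}

\begin{theorem}\label{thm:two}
Under Assumption~\ref{as:dens} and two-bit feedback, Algorithm~\ref{alg:two} with $\eps\asymp(d\ell^2/(L^2T))^{1/3}$ has $R_T\lesssim(dL^2\ell^2)^{1/3}T^{2/3}$ with probability $1-O(T^{-2})$. A second algorithm has $\E R_T\lesssim LA^{2/5}T^{4/5}$ in every dimension. Both are strongly budget balanced.
\end{theorem}

The second algorithm probes at random times and learns the parameters by gradient descent. Appendix~\ref{app:two} describes it and proves both bounds.

\section{Arbitrary noise with one-bit feedback}\label{sec:global}

We now drop Assumption~\ref{as:dens}. Three difficulties arise. The learner sees only the product $F_t(p)D_t(q)$. An error of $\eps$ in $\wh m^s_t$ can change $F_t$ by a constant. Finally, subsidies must be financed in a market that may offer little profit.

\subsection{Duels with heavy-tailed subsidies}

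A \emph{duel} for the seller consists of a low and a high offer, possibly random, accepted with probabilities $\alpha\le\alpha'$. A fair coin selects one of them, independently of the buyer's price. The duel's counter receives a bit only if a trade occurs, and the bit is $1$ if the offer was the low one. Its mean is $\rho/(1+\rho)$ with $\rho=\alpha/\alpha'$, whatever the buyer's price.

Set $\ol y=\min\{\frac12,\wh y+\beta(N)\}$ and $\ol\rho=\ol y/(1-\ol y)\le1$. An empty counter has $\ol\rho=1$. The map $y\mapsto y/(1-y)$ is increasing and $4$-Lipschitz on $[0,\frac12]$. Hence Lemma~\ref{lem:count}(a) gives, for a nonempty counter,
\begin{equation}\label{eq:duel}
\min_\tau\rho_\tau\le\ol\rho\le\max_\tau\rho_\tau+8\beta(N),
\end{equation}
where $\tau$ ranges over the rounds in which it received a bit.

Let $h_j=2^{j+4}\eps$ for $0\le j\le n$, where $h_n=1$. Define a distribution on the levels $0,\dots,n-1$ by
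\begin{equation}\label{eq:pi}
\pi_j=2^{-j-1}\quad(1\le j<n),\qquad\pi_0=1-\textstyle\sum_{j\ge1}\pi_j\ge\frac12.
\end{equation}
For $r\in\cG$ put $k_j=\lceil(r-\wh m^s_t)/h_j\rceil$ and $W_j=[(k_j+3)h_j,(k_j+4)h_j]$. The \emph{level-$j$ duel at $r$} has the offers
\[
\text{low: }\ \wh m^s_t+\cU(W_j)+\eps,\qquad\text{high: }\ \wh m^s_t+\cU(W_{j+1})-\eps.
\]
It uses the counter $(j,k_j)$. This index determines both windows, since $k_{j+1}=\lceil k_j/2\rceil$. Let $\ol\rho_j$ be its ratio estimate, and put $\ol F(r)=\prod_{j<n}\ol\rho_j$. The buyer's duels and $\ol D(r)$ are the mirror images. A level-$0$ counter is \emph{saturated} once it holds $\eps^{-2}$ bits.

\begin{algo}[\textsc{Subsidized Duels}]\label{alg:sub}
Use the first $n_0$ rounds for integral probes. In each later round:
\begin{enumerate}
\item Choose $r_t\in\cG$ maximizing $\ol F(r)\wh I_t(r)+\ol D(r)\wh J_t(r)$.
\item Independently for each agent, draw $j\sim\pi$ and run that agent's level-$j$ duel at $r_t$. If $j=0$ and the counter is saturated, make the high offer and record nothing for that agent.
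\end{enumerate}
\end{algo}

\begin{lemma}\label{lem:sub}
After the integral probes, Algorithm~\ref{alg:sub} has $0\le p_t-q_t\le10$ and $\E_t(p_t-q_t)\lesssim\ell\eps$. On any predictable set of $\eps$-aligned rounds, its expected regret is $O(\ell^2(\eps T+\eps^{-2}))$.
\end{lemma}

\begin{proof}[Proof sketch]
The product $\ol F$ does not telescope exactly, because its factors were learned under different alignment errors. The excess at level $j$ is at most $4\eps/h_j$ times the seller's mass near $W_j$, which can far exceed $\eps$. However, the algorithm makes an offer beyond $W_j$ with probability at least $4\eps/h_j$, and that offer wins all of this mass. For $j\ge1$ the extra trades cancel the overestimate. Saturation handles $j=0$. The full proof is in Appendix~\ref{app:sub}.
\end{proof}

\subsection{Collecting budget at every precision}

A \emph{collector} of precision $\eta\in[\eps,1]$ has a seller arm for each $a\in\eta\mathbb Z\cap[-\frac12,\frac12]$. This arm posts
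\[
p=\wh m^s_t+a+\cU([-3\eta,3\eta]),\qquad q=p+z,
\]
where $z$ has density $1/(z\log(2/\eps))$ on $[\eps,2]$. The buyer arms are the mirror images. The collector chooses among the arms by \textsc{Exp3} \cite{ACFS} with exploration rate $\frac14$, using half the profit as reward.

\begin{lemma}\label{lem:coll}
If a collector is run on a predictable set $S$ of $\eta$-aligned rounds and earns total profit $\Pi$, then its expected regret is $O\big(\eps\,\E|S|+\ell^2(\eta\,\E\Pi+\ell)/\eps\big)$.
\end{lemma}

A unit of profit thus costs $\wt O(\eta/\eps)$ regret. Improving the precision from $\eta$ to $\eta/2$ takes $\wt O(d/\eta^2)$ units, and so costs $\wt O(d/(\eta\eps))$ regret. We therefore let each precision pay for the next.

\begin{algo}\label{alg:global}
Let $\eps=2^{-M}$. For $1\le i\le M$ keep a locator $i$ of precision $2^{-i}$. Locator $0$ always outputs zero. For $1\le i\le M+1$ keep a wallet $i$, initially empty, and a collector $i$ of precision $2^{-(i-1)}$ that uses the estimates of locator $i-1$.

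The \emph{stage} of round $t$ is the least $i\ge1$ whose locator is not ready, or $M+1$ if all are ready. In a round of stage $i$:
\begin{enumerate}
\item If wallet $i$ holds less than $10$, run collector $i$ and add its profit to wallet $i$.
\item Otherwise, if $i\le M$, give locator $i$ a probe and remove $2$ from wallet $i$, whatever the outcome.
\item Otherwise, run one round of Algorithm~\ref{alg:sub} with the estimates of locator $M$. Remove from wallet $M+1$ the amount $2$ for an integral probe, and $p_t-q_t$ for any other round.
\end{enumerate}
\end{algo}

\begin{theorem}\label{thm:global}
Under Assumption~\ref{as:model} alone and one-bit feedback, Algorithm~\ref{alg:global} with $\eps\asymp(d/T)^{1/3}$ has
\[
\E R_T\lesssim d^{1/3}T^{2/3}\ell^4.
\]
It runs in polynomial time, and its cumulative profit is nonnegative after every round.
\end{theorem}

Lemma~\ref{lem:coll} and Theorem~\ref{thm:global} are proved in Appendices~\ref{app:coll} and~\ref{app:global}.

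\section{One-bit feedback without subsidies}\label{sec:weak}

We now restore Assumption~\ref{as:dens} and require $p_t\le q_t$. Probes are no longer available, so we must replace both the integral estimates and the locator.

\xhdr{Pricing aligned rounds.} Suppose that we have estimates $\wh m^s_t,\wh m^b_t\in[-1,1]$. In this section $h_j=2^j\eps$ for $0\le j\le n$, where $h_n=2$, and $\pi$ is as in \eqref{eq:pi}. For $r\in\cG$ put
\[
k_j=\Big\lceil\frac{r-\wh m^s_t}{h_j}\Big\rceil,\quad k'_j=\Big\lceil\frac{r-\wh m^b_t}{h_j}\Big\rceil,\quad P_j=\wh m^s_t+k_jh_j,\quad Q_j=\wh m^b_t+(k'_j+1)h_j.
\]
Both $P_j$ and $Q_j$ are nondecreasing in $j$, and $r\le P_j\le Q_j\le r+2h_j$. There are two experiments at each level $j<n$.
\begin{itemize}
\item The \emph{duel} has offers $P_j$ and $P_{j+1}$, buyer's price $Q_{j+1}$, and counter $(j,k_j)$. It yields $\ol\rho_j$.
\item The \emph{segment test} posts $(P_j,\cU([Q_j,Q_{j+1}]))$ and gives the trade bit to the counter $(j,k_j,k'_j)$. It yields $\ol B_j=(Q_{j+1}-Q_j)(\wh y+\beta(N))$.
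\end{itemize}
Set $\ol S_n=0$ and $\ol S_j=\ol B_j+\ol\rho_j\ol S_{j+1}$. Then $\ol S_0$ estimates $F_t(r)I_t(r)$, and its mirror image estimates $D_t(r)J_t(r)$.

\begin{algo}[\textsc{Balanced Duels}]\label{alg:bal}
Choose $r_t\in\cG$ maximizing the sum of $\ol S_0$ and its mirror image. Draw $j\sim\pi$. Run one of the two level-$j$ experiments at $r_t$ or one of their mirror images, each with probability $\frac14$.
\end{algo}

\begin{lemma}\label{lem:bal}
Suppose that rounds are assigned predictably to copies of Algorithm~\ref{alg:bal}, and that $Z$ copies are used. Suppose that each copy has constants $c^s,c^b$ with $|\wh m^s_t-m^s_t-c^s|\le\eps$ and $|\wh m^b_t-m^b_t-c^b|\le\eps$ in all its rounds. Then the total expected regret in these rounds is $O\big(L\ell\eps T+\ell^{3/2}\sqrt{T\,\E[Z]/\eps}\big)$.
\end{lemma}

\xhdr{Aligning from trades alone.} Let $\Sigma$ be the set of powers of two in $[1/T,8]$. A \emph{scan} draws $\sigma_t$ uniformly from $\Sigma$, then $p_t=\cU([-1,1])$ and $z_t=\cU([0,\sigma_t])$, and posts $(p_t,p_t+z_t)$.

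A \emph{test} is a pair $(\sigma,H)$, where $\sigma\in\Sigma$ and $H\subseteq\R^{d+2}$ is an intersection of at most seven open or closed halfspaces. A scan \emph{hits} the test if it produces a trade, $\sigma_t=\sigma$, and $(x_t,p_t,z_t)\in H$ after $p_t$ and $z_t$ are rounded down to multiples of $T^{-2}$.

A \emph{model} is a choice of parameters $\wt\theta^s,\wt\theta^b$ and noise laws satisfying Assumption~\ref{as:model} on the contexts seen so far. Given a test, let $X$ be the number of past scans that hit it. Let $\wt\mu$ be the sum over past scans $\tau$ of the probability, under the model, that a scan with context $x_\tau$ hits it. The model is \emph{plausible} if $|\sqrt X-\sqrt{\wt\mu}|\le\sqrt\Gamma$ for every test. Here $\Gamma=C_0d\ell$ for a large universal constant $C_0$.

\begin{algo}\label{alg:weak}
Keep a list of \emph{reference} contexts, initially empty, each with its own copy of Algorithm~\ref{alg:bal}. In round $t$, post $(0,0)$ if no model is plausible. Otherwise:
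\begin{enumerate}
\item Look for a reference $x'$ such that $(x_t-x')^\top\wt\theta^s$ and $(x_t-x')^\top\wt\theta^b$ each vary by at most $\eps$ over the plausible models. If there is one, pass the round to its copy. Use these two quantities, for any plausible model, as $\wh m^s_t$ and $\wh m^b_t$.
\item If there is none, scan. If a trade occurs, make $x_t$ a reference with probability $\eps^2$.
\end{enumerate}
\end{algo}

\begin{theorem}\label{thm:weak}
Under Assumption~\ref{as:dens} and one-bit feedback, Algorithm~\ref{alg:weak} with $\eps\asymp(d^2/(LT))^{1/3}$ is weakly budget balanced and has $\E R_T\lesssim(dLT)^{2/3}\ell^5$.
\end{theorem}

\begin{proof}[Proof sketch]
Group the contexts into $O(\ell)$ classes by the size of $\E(b_t-s_t)^+$. The scans within a class all see a common part of the noise laws, in the spirit of trimming in truncated regression \cite{HP}. Convexity in the spread then identifies the means up to one shift per class. Classes with few trades are learned slowly, but their scans are proportionally cheap. The full proof is in Appendix~\ref{app:weak}.
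\end{proof}

\section{Closing the gap: a lower bound without budget constraints}

\begin{theorem}\label{thm:lower}
There are a constant $c>0$ and two fixed noise laws, with densities at most $256$, such that the following holds. For all $d$, $A\ge1$ and $T$, every learner with two-bit feedback and unrestricted prices has
\[
\E R_T\ge c\min\{d^{1/3}T^{2/3},\ A^{2/5}T^{4/5},\ T\}
\]
on some instance that has these noise laws and satisfies Assumption~\ref{as:model}.
\end{theorem}

\begin{proof}[Proof sketch]
As in \cite{CB}, informative prices are made costly. We cannot take $d$ independent copies of their instance, because it hides the information in the noise law, which all our contexts share. Instead we build a market with two optimal prices that trade with different probabilities. A shift of $\pm\eps$ in the buyer's mean breaks the tie, yet it is invisible at both prices. Each coordinate of $\theta^b$ hides one such sign. The full proof is in Appendix~\ref{app:lower}.
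\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Auer} P. Auer. Using confidence bounds for exploitation-exploration trade-offs. \emph{JMLR}, 2002.
\bibitem{ACFS} P. Auer, N. Cesa-Bianchi, Y. Freund, R. Schapire. The nonstochastic multiarmed bandit problem. \emph{SIAM J. Comput.}, 2002.
\bibitem{BCC} F. Bachoc, T. Cesari, R. Colomboni. A parametric contextual online learning theory of brokerage. arXiv:2407.01566.
\bibitem{BCCF} M. Bernasconi, M. Castiglioni, A. Celli, F. Fusco. No-regret learning in bilateral trade via global budget balance. \emph{STOC}, 2024.
\bibitem{CB} N. Cesa-Bianchi, T. Cesari, R. Colomboni, F. Fusco, S. Leonardi. Bilateral trade: a regret minimization perspective. \emph{Math. Oper. Res.}, 2024. arXiv:2109.12974.
\bibitem{CJLZ} H. Chen, Y. Jin, P. Lu, C. Zhang. Tight regret bounds for fixed-price bilateral trade. \emph{ICALP}, 2026. arXiv:2504.04349.
\bibitem{CBC} E. Coccia, M. Bernasconi, A. Celli. Nonparametric contextual online bilateral trade. \emph{ICLR}, 2026. arXiv:2602.12904.
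\bibitem{C1} R. Cosson, F. Fusco, A. Gupta, S. Leonardi, R. Paes Leme, M. Russo. Contextual online bilateral trade. arXiv:2602.12903.
\bibitem{C2} R. Cosson, F. Fusco, A. Gupta, S. Leonardi, R. Paes Leme, M. Russo. Contextual search and bilateral trade with a trace-square-root potential. arXiv:2611.09615.
\bibitem{G} S. Gaucher, M. Bernasconi, M. Castiglioni, A. Celli, V. Perchet. Feature-based online bilateral trade. \emph{ICLR}, 2025. arXiv:2405.18183.
\bibitem{HP} B. Honor\'e, J. Powell. Pairwise difference estimators of censored and truncated regression models. \emph{J. Econometrics}, 1994.
\bibitem{LS} T. Lattimore, C. Szepesv\'ari. \emph{Bandit Algorithms}. Cambridge University Press, 2020.
\bibitem{TGMP} M. Tullii, S. Gaucher, N. Merlis, V. Perchet. Improved algorithms for contextual dynamic pricing. \emph{NeurIPS}, 2024.
\bibitem{XW} J. Xu, Y.-X. Wang. Optimal contextual pricing under agnostic non-Lipschitz demand. arXiv:2605.05609.
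\end{thebibliography}

\appendix

\section{Proofs of auxiliary lemmas}\label{app:blocks}

We use the elliptical potential lemma \cite[Lemma 19.4]{LS}. If $v_i\in\R^k$, $\|v_i\|^2\le2$ and $V_i=A^{-2}\mathrm{Id}+\sum_{i'<i}v_{i'}v_{i'}^\top$, then
\begin{equation}\label{eq:pot}
\textstyle\sum_{i\le T}\min\{1,\|v_i\|^2_{V_i^{-1}}\}\le2k\log(1+2A^2T)\lesssim k\ell.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:loc}]
Each probe contributes at least $\eta^2/(49\ell)$ to \eqref{eq:pot}, which bounds their number.

For each round, draw in advance a separate copy of the noise, the coin and $U$, to be used only if this locator is probed in that round. This leaves the law of the interaction unchanged. By hypothesis the set of probe rounds is independent of these copies, so we may condition on it. With the now fixed weights $w_\tau=x_t^\top V^{-1}x_\tau$, the error before clipping is
\[
\textstyle\sum_\tau w_\tau(Y^s_\tau-m^s_\tau)-A^{-2}x_t^\top V^{-1}\theta^s.
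\]
The last term has absolute value at most $\|x_t\|_{V^{-1}}$, because $\|\theta^s\|_{V^{-1}}\le A^2$. Also $\sum_\tau w_\tau^2\le\|x_t\|_{V^{-1}}^2$ and $|Y^s_\tau|\le2$. By Hoeffding's inequality, the sum has absolute value at most $\sqrt{32\ell}\,\|x_t\|_{V^{-1}}$, except with probability $2T^{-4}$. Clipping only reduces the error. A union bound over the rounds and the two agents concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:int}]
For $|u|>\frac12$ we have $J(u)=u^+$, since the noise is centered. For $|u|\le\frac12$ we have $\wh m^s_\tau+u\le1$. So four times the $\tau$-th indicator has conditional mean $J(u+\wh m^s_\tau-m^s_\tau)$, which is within $\eps$ of $J(u)$. Apply the Azuma--Hoeffding inequality at the $O(T)$ multiples of $\eps$ in $[-\frac12,\frac12]$. The bound extends to the whole interval, because $\wh J$ is monotone there and $J$ is $1$-Lipschitz. Translating by $\wh m^s_t$ instead of $m^s_t$ adds at most $\eps$. The argument for $I$ is the mirror image.
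\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
(a) Fix a counter, and let $X$ be the sum of its bits minus their means. By Hoeffding's lemma, $\exp(\lambda X-\lambda^2N/8)$ is a supermartingale for every $\lambda$. So for each fixed $N$, the counter reaches $N$ bits with $|X|>2\sqrt{\ell N}$ with probability at most $2T^{-8}$. Take a union bound over the counters and over $N\le T$.

(b) Let $\iota_t$ indicate that the bit is received. Since $\sum_{i<N}\beta(i)\lesssim\sqrt{\ell N}$, Cauchy--Schwarz gives
\begin{equation}\label{eq:path}
\textstyle\sum_t\iota_t\beta(N_t)\lesssim\sqrt{\ell K\sum_t\iota_t}.
\end{equation}
The left side has expectation $\pi\,\E\sum_tw_t\beta(N_t)$. The right side has expectation at most $\sqrt{\ell\,\E[K]\,\pi T}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:two}}\label{app:two}

\xhdr{The first bound.} The locator's probe rounds are determined by the contexts, so Lemma~\ref{lem:loc} applies. All probes together cost $O(d\ell^2/\eps^2)$. If two prices use the same seller's counter, their offsets from the respective means $m^s_t$ differ by at most $3\eps$. Hence
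\[
-3L\eps\le\ol F(r)-F_t(r)\le3L\eps+2\beta(N),
\]
and similarly for $\ol D$. By Lemma~\ref{lem:int} and \eqref{eq:gft}, the index of the grid point nearest to $r^*_t$ is at least $\opt_t-O(L\eps)$. The index of the chosen price exceeds its expected gain by $O(L\eps+\beta(N)+\beta(N'))$, where $N,N'$ are its two counts. Both counters then receive a bit, and there are $O(1/\eps)$ counters. By \eqref{eq:path},
\[
R_T\lesssim d\ell^2/\eps^2+L\eps T+\sqrt{\ell T/\eps}\lesssim d\ell^2/\eps^2+L\eps T.
\]
The choice of $\eps$ gives the claim.

\xhdr{The second bound.} Let $\eps\asymp(A^2/T)^{1/5}$, and probe each round independently with probability $\eps$. We describe the seller's side. Start from $\theta_1=0$, let $\wh m^s_t$ be $x_t^\top\theta_t$ clipped to $[-\frac12,\frac12]$, and set
\[
\theta_{t+1}=\theta_t-\lambda g_t,\qquad g_t=\eps^{-1}\ind{\text{probe}}(\wh m^s_t-Y^s_t)x_t,\qquad\lambda=A\sqrt{\eps/T}.
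\]
Write $e_t=\wh m^s_t-m^s_t$. Then $\E_t\langle g_t,\theta_t-\theta^s\rangle=e_t(x_t^\top\theta_t-m^s_t)\ge e_t^2$ and $\E_t\|g_t\|^2\le7/\eps$. Telescoping $\|\theta_t-\theta^s\|^2$ gives
\begin{equation}\label{eq:ogd}
\E\sum_te_t^2\le\frac{A^2}{2\lambda}+\frac{7\lambda T}{2\eps}\lesssim\eps^2T.
\end{equation}

Split $[-\frac12,\frac12]$ into bins of length $\eps$. After $t$ rounds, estimate $F$ on a bin $W$ by
\[
\frac1t\sum_{\tau\le t}\frac4{\eps^2}\,\ind{\text{seller probed at }\tau,\ s_\tau\le U_\tau,\ U_\tau-\wh m^s_\tau\in W}.
\]
Clip this to $[0,1]$, and extend it by $0$ on the left and $1$ on the right to obtain $\wh F$. The $\tau$-th summand has conditional variance at most $4/\eps^2$. Its conditional mean is the average of $F(\cdot+e_\tau)$ over $W$. Bound the largest fluctuation among the $1/\eps$ bins by the root of the sum of their squares. Together with \eqref{eq:ogd}, this gives
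\[
\E\|\wh F-F\|_\infty\lesssim L\eps+\frac Lt\sum_{\tau\le t}\E|e_\tau|+\frac1{\sqrt{t\eps^3}}\lesssim L\eps\sqrt{T/t},
\]
where the last step uses $\eps^5T\gtrsim1$.

In a round without a probe, integrate $\wh F$ and $\wh D$ to estimate $J$ and $I$. Substitute all estimates into \eqref{eq:gft}, and post the best price in $\cG$. The regret of this round is at most a constant times $L\eps+L|e_t|+\|\wh F-F\|_\infty$, plus the buyer's analogous terms. Summing over $t$ and adding $O(\eps T)$ for the probes gives $\E R_T\lesssim L\eps T$.\qed

\section{Proofs of Section~\ref{sec:global}}

\subsection{Proof of Lemma~\ref{lem:sub}}\label{app:sub}

Fix a round and $r\in\cG$, and let $u=r-\wh m^s_t\in[-\frac32,\frac32]$. Then $W_j\subseteq[u+3h_j,u+5h_j]$. So $W_{j+1}$ lies to the right of $W_j$, at distance at least $h_j\ge16\eps$. The seller's offers at level $j$ lie in $[r,r+10h_j]$, and $h_j\le\frac12$ for $j<n$. Since $\pi_jh_j\le16\eps$, the claims about $p_t-q_t$ follow.

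\xhdr{The estimate.} Let $f_j$ be the average of $F$ over $W_j$, and let $f_j^\pm$ be its averages over $W_j\pm2\eps$. Then $f_j^-\le f_j\le f_j^+\le f_{j+1}^-$ and $f_n^-=1$. In any aligned round that uses the counter $(j,k_j)$, we have $\alpha\in[f_j,f_j^+]$ and $\alpha'\in[f_{j+1}^-,f_{j+1}]$. Write $\beta_j$ for the value of $\beta(N)$ at this counter. By \eqref{eq:duel},
\begin{equation}\label{eq:ratio}
\ol\rho_jf_{j+1}\ge f_j,\qquad\ol\rho_jf_{j+1}^-\le f_j^++8\beta_jf_{j+1}^-.
\end{equation}
Both inequalities are trivial for an empty counter.

Put $\ol f_j=\prod_{j\le i<n}\ol\rho_i$. The first inequality gives $\ol f_j\ge f_j$. In particular $\ol F(r)\ge F(u+3h_0)\ge F_t(r+\eps)$, and symmetrically $\ol D(r)\ge D_t(r-\eps)$. Apply this to the grid point nearest to $r^*_t$. By Lemma~\ref{lem:int} and the choice of $r_t$,
\begin{equation}\label{eq:optimism}
\opt_t\le\ol F(r_t)I_t(r_t)+\ol D(r_t)J_t(r_t)+O(\eps).
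\end{equation}

From now on $r=r_t$. Since $\ol\rho_j\le1$ and $\ol f_{j+1}\ge f_{j+1}^-$, the second inequality in \eqref{eq:ratio} gives
\[
\ol f_j-f_j^-\le(f_j^+-f_j^-)+8\beta_jf_{j+1}^-+(\ol f_{j+1}-f_{j+1}^-).
\]
Summing over $j$ yields
\begin{equation}\label{eq:upper}
\ol F(r_t)\le f_0^++\sum_{1\le j<n}(f_j^+-f_j^-)+8\sum_{0\le j<n}\beta_jf_{j+1}^-.
\end{equation}

\xhdr{The subsidies cancel the bias.} Let $1\le j<n$ and $W_j=[a,a']$. By the separation of the windows, $f_0^+\le F\le f_{j+1}^-$ on $[a-2\eps,a'+2\eps]$. Therefore
\begin{equation}\label{eq:cancel}
f_j^+-f_j^-=\frac1{h_j}\Big(\int_{a'-2\eps}^{a'+2\eps}F-\int_{a-2\eps}^{a+2\eps}F\Big)\le\frac{4\eps}{h_j}(f_{j+1}^--f_0^+)=\frac{\pi_j}2(f_{j+1}^--f_0^+).
\end{equation}
Let $\varphi^s=\E_tF_t(p_t)$ and $\varphi^b=\E_tD_t(q_t)$. Let $\chi$ indicate that the seller's level-$0$ counter is unsaturated. The low offer of level $0$ is used only if $\chi=1$, and is accepted with probability at least $f_0^-$. Every other offer is accepted with probability at least $f_0^+$. For $j\ge1$, the high offer of level $j$ is made with probability $\pi_j/2$ and is accepted with probability at least $f_{j+1}^-$. Hence
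\[
\varphi^s\ge f_0^+-\chi(f_0^+-f_0^-)+\sum_{1\le j<n}\frac{\pi_j}2(f_{j+1}^--f_0^+).
\]
With \eqref{eq:upper} and \eqref{eq:cancel}, this gives $\ol F(r_t)\le\varphi^s+\chi(f_0^+-f_0^-)+8\sum_{j<n}\beta_jf_{j+1}^-$.

Since $q_t\le r_t\le p_t$, equation \eqref{eq:gft} gives
\[
\E_tG_t(p_t,q_t)\ge\varphi^sI_t(r_t)+\varphi^bJ_t(r_t)-O(\ell\eps).
\]
Also $I_t(r_t)\le2D_t(r_t)\le2\varphi^b$. By \eqref{eq:optimism}, the conditional expected regret of the round is at most a constant times
\begin{equation}\label{eq:round}
\ell\eps+\sum_{j<n}\beta_jf_{j+1}^-\varphi^b+\chi(f_0^+-f_0^-)\varphi^b+(\text{mirror terms}).
\end{equation}

\xhdr{Summing over rounds.} Unless it is saturated, the level-$j$ counter receives a bit with probability $\pi_jw_t$, where $w_t=\frac12(\alpha+\alpha')\varphi^b\ge\frac12f_{j+1}^-\varphi^b$. There are $O(1/h_j)$ counters at level $j$, and $\pi_jh_j\ge8\eps$. By Lemma~\ref{lem:count}(b), each level contributes $O(\sqrt{\ell T/\eps})$ to the expected total of the sum in \eqref{eq:round}. A saturated counter has $\beta_0\le2\eps\sqrt\ell$, which the first term absorbs.

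For the remaining term, attach to each level-$0$ counter the number $\delta=(f_0^+-f_0^-)/(f_0^++1/T)$. The intervals $[f_0^-,f_0^+]$ of distinct counters have disjoint interiors. So these numbers sum to at most $\int_0^1dy/(y+1/T)\lesssim\ell$. Moreover,
\[
\chi(f_0^+-f_0^-)\varphi^b\le\delta\,\chi f_1^-\varphi^b+1/T,
\]
and $\chi f_1^-\varphi^b$ is at most four times the probability that the counter receives a bit. Each such counter receives at most $\eps^{-2}$ bits, so this term totals $O(\ell/\eps^2)$ in expectation. The integral probes also cost $O(\ell/\eps^2)$. The lemma follows from $\sqrt{T/\eps}\le\eps T+\eps^{-2}$.\qed

\subsection{Proof of Lemma~\ref{lem:coll}}\label{app:coll}

Let $\Lambda=\log(2/\eps)$. Given $p\ge-1$, a seller arm has expected profit
\[
\frac{F_t(p)}\Lambda\int_\eps^2D_t(p+z)\,dz=\frac{F_t(p)I_t(p+\eps)}\Lambda.
\]
For $0\le i\le\log_2(1/\eps)$, let $u_i=\min\{u:F(u)\ge2^{-i}\}$, and fix a seller arm $a_i$ within $\eta$ of $u_i$. These arms do not depend on $t$. In an aligned round, arm $a_i$ draws $p\in[m^s_t+u_i,m^s_t+u_i+\eps]$ with probability $\eps/(6\eta)$.

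If $F_t(r^*_t)\ge\eps$, choose $i$ with $2^{-i}\le F_t(r^*_t)<2^{1-i}$. Every such $p$ then has $F_t(p)\ge F_t(r^*_t)/2$ and $p\le r^*_t+\eps$. So the expected profits of the arms $a_i$ sum to at least
\[
\frac\eps{12\eta\Lambda}\big(F_t(r^*_t)I_t(r^*_t)-2\eps\big).
\]
If $F_t(r^*_t)<\eps$, this bound holds trivially. Add the mirror image, use \eqref{eq:gft}, and sum over $S$. As $O(\ell)$ arms are involved, the largest expected total profit $\Pi^*$ of a fixed arm satisfies
\[
\E\sum_{t\in S}(\opt_t-4\eps)\lesssim\frac{\ell^2\eta}\eps\,\Pi^*.
\]

With $K$ arms, rewards in $[0,1]$ and exploration rate $\gamma$, the expected reward of \textsc{Exp3} is at least $1-(e-1)\gamma$ times the largest expected reward of a fixed arm, minus $K\log K/\gamma$ \cite[Theorem 3.1]{ACFS}. The proof there takes the expectation of a pathwise inequality. It therefore applies when the reward vectors depend on the past, and we may set them to zero outside $S$. With $\gamma=\frac14$ and $K=O(1/\eta)$ we get $\Pi^*\lesssim\E\Pi+\ell/\eta$. Finally, the collector posts $p\le q$, so its regret in round $t$ is at most $\opt_t$.\qed

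\subsection{Proof of Theorem~\ref{thm:global}}\label{app:global}

A wallet is charged only when it holds at least $10$. Each charge is at most $10$ and covers the deficit of the round. So the cumulative profit is at least the total in the wallets, which is nonnegative. Each round takes time polynomial in $d$ and $1/\eps$.

We next check the hypothesis of Lemma~\ref{lem:loc}. Whether a round has stage at least $i$ depends only on the contexts and on earlier rounds of stage below $i$. Whether it is then a probe of locator $i$ depends on that locator's matrix $V$ and on wallet $i$. The wallet is filled by collector $i$, which uses locator $i-1$, and is charged a fixed amount per probe. By induction on $t$, none of these depends on the draws or outcomes of the probes of locator $i$. Lemma~\ref{lem:loc} therefore applies, and rounds of stage $i$ are $2^{-(i-1)}$-aligned.

No wallet ever exceeds $12$. So the profit $\Pi_i$ of collector $i$ is at most $12$ plus the charges to wallet $i$. By Lemmas~\ref{lem:loc} and~\ref{lem:sub},
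\[
\Pi_i\lesssim4^id\ell^2\quad(i\le M),\qquad\E\Pi_{M+1}\lesssim\ell/\eps^2+\ell\eps T.
\]
By Lemma~\ref{lem:coll}, the total expected regret of the collectors is at most a constant times
\[
\eps T+\frac{\ell^2}\eps\sum_{i\le M}2^id\ell^2+\ell^3(\eps^{-2}+\eps T)\lesssim\ell^4(d/\eps^2+\eps T).
\]
The probes of the locators cost $O(d\ell^2/\eps^2)$, and Lemma~\ref{lem:sub} covers the remaining rounds. Substituting $\eps\asymp(d/T)^{1/3}$ concludes the proof.\qed

\section{Proofs of Section~\ref{sec:weak}}\label{app:weak}

\subsection{Proof of Lemma~\ref{lem:bal}}

Fix a round and $r\in\cG$. Let $S_j=F_t(P_j)I_t(Q_j)$ and $B_j=F_t(P_j)\int_{Q_j}^{Q_{j+1}}D_t$. Then $S_n=0$, because $Q_n\ge r+2\ge1$. Also $|S_0-F_t(r)I_t(r)|\lesssim L\eps$.

Let $\beta_j$ and $\beta'_j$ be the values of $\beta(N)$ at the duel counter and the segment counter of level $j$. In two rounds of one copy that use the same counter, the relevant offsets of the prices from the true means differ by at most $2\eps$. So the acceptance probabilities differ by at most $2L\eps$. In particular, every past ratio of the duel satisfies $|\rho_\tau F_t(P_{j+1})-F_t(P_j)|\le4L\eps$. Lemma~\ref{lem:count}(a) and \eqref{eq:duel} give
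\begin{align*}
-O(L\eps)&\le\ol B_j-B_j\le O(L\eps+h_j\beta'_j),\\
-4L\eps&\le\ol\rho_jF_t(P_{j+1})-F_t(P_j)\le4L\eps+8\beta_jF_t(P_{j+1}).
\end{align*}
These bounds also hold for empty counters. We have the identity
\[
\ol S_j-S_j=(\ol B_j-B_j)+\big(\ol\rho_jF_t(P_{j+1})-F_t(P_j)\big)I_t(Q_{j+1})+\ol\rho_j(\ol S_{j+1}-S_{j+1}).
\]
Unrolling it, with $0\le\ol\rho_j\le1$, yields
\[
-O(L\ell\eps)\le\ol S_0-F_t(r)I_t(r)\lesssim L\ell\eps+\sum_{j<n}\big(h_j\beta'_j+\beta_jF_t(P_{j+1})D_t(Q_{j+1})\big).
\]
Thus $\opt_t-G_t(r_t,r_t)$ is at most a constant times the right side at $r_t$, plus its mirror image. A level-$j$ experiment posts prices within $4h_j$ of $r_t$. This adds $O(L\sum_j\pi_jh_j)=O(L\ell\eps)$ to the expected regret of the round.

At level $j$ there are $O(Z/h_j)$ duel counters in all. The current one receives a bit with probability at least $\frac{\pi_j}8F_t(P_{j+1})D_t(Q_{j+1})$. There are $O(Z/h_j^2)$ segment counters, and the current one receives a bit with probability $\pi_j/4$. By Lemma~\ref{lem:count}(b), level $j$ contributes at most a constant times
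\[
\sqrt{\frac{\ell T\,\E Z}{\pi_jh_j}}+h_j\sqrt{\frac{\ell T\,\E Z}{\pi_jh_j^2}}\lesssim\sqrt{\frac{\ell T\,\E Z}\eps}.
\]
Summing over the $O(\ell)$ levels proves the lemma.\qed

\subsection{What plausible models agree on}

\xhdr{The true model is plausible.} The rounded triples $(x_t,p,z)$ range over a fixed set of $O(T^5)$ points. By Sauer's lemma, the tests induce $T^{O(d)}$ distinct subsets of it. Fix a test, and let $\mu$ be the value of $\wt\mu$ for the true model. The process $\exp(\lambda X-(e^\lambda-1)\mu)$ is a supermartingale. So for $|\lambda|\le1$, with probability at least $1-e^{-y}$, we have $\lambda(X-\mu)\le\lambda^2\mu+y$ at all times.

Take $y$ to be a large multiple of $d\ell$. Apply a union bound over the tests and over $\lambda=\pm2^{-i}$ with $0\le i\le\log_2T$. We get $|X-\mu|\lesssim\sqrt{y\mu}+y$, and hence $|\sqrt X-\sqrt\mu|\lesssim\sqrt y$. For large $C_0$, the true model is therefore always plausible with probability $1-O(T^{-2})$. On that event, every plausible model satisfies, for every test,
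\begin{equation}\label{eq:agree}
|\wt\mu-\mu|\lesssim\sqrt{\Gamma\mu}+\Gamma.
\end{equation}
We only use sets $H$ whose section at each $x$ is a product of intervals in $(p,z)$. Rounding changes membership in such a set with probability $O(1/T)$ per scan. So \eqref{eq:agree} also holds for these tests without rounding.

\xhdr{Classes.} Let $\Delta_t=m^b_t-m^s_t\in[-1,1]$ and $\Phi(w)=\E(w+\xi^b-\xi^s)^+$. The function $\Phi$ is convex, nondecreasing and $1$-Lipschitz, with $\Phi(-1)=0$ and $\Phi(1)=1$. Both $\opt_t$ and the trade probability of a scan are at most $\Phi(\Delta_t)$.

Define $w_k$ by $\Phi(w_k)=2^{-k}$. For $0\le k\le\log_2T$, round $t$ has \emph{class $k$} if $w_{k+1}<\Delta_t\le w_k$. A round with no class has $\Phi(\Delta_t)\le1/T$. Classes are used only in the analysis.

\begin{lemma}\label{lem:ident}
A scan of class $k$ produces a trade with probability $\Omega(2^{-k}/\ell)$. Let $\mathcal C$ be the set of past scans of class $k$. For every plausible model and each $*\in\{s,b\}$ there is a number $c$ with $|c|\le6$ and
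\[
\sum_{\tau\in\mathcal C}\big(x_\tau^\top(\wt\theta^*-\theta^*)-c\big)^2\lesssim2^kd\ell^3.
\]
\end{lemma}

\begin{proof}
Let $\lambda=w_k-w_{k+1}\in[2^{-k-1},2]$ and $W=[w_{k+1}-\lambda/2,w_{k+1}]$. By convexity $\Phi\ge2^{-k-2}$ on $W$, and so $W\subseteq[-1,1]$. Choose $\sigma\in\Sigma\cap[2\lambda,4\lambda)$. For $\tau\in\mathcal C$, let $E_\tau$ be the event that a scan at $x_\tau$ trades, has $\sigma_\tau=\sigma$, and has $\Delta_\tau-z_\tau\in W$. Note that $\Delta_\tau-W\subseteq[0,\sigma]$.

Under the true model, the law of $p_\tau-m^s_\tau$ restricted to $E_\tau$ is the measure
\[
\nu(du)=\frac1{2|\Sigma|\sigma}\Big(\int_WF(u)D(u-w)\,dw\Big)du,
\]
which does not depend on $\tau$. Its mass is $\gamma=\frac1{2|\Sigma|\sigma}\int_W\Phi\gtrsim2^{-k}/\ell$. This proves the first claim.

Mark the quantities of the plausible model with tildes. Put $a_\tau=\wt m^s_\tau-m^s_\tau\in[-1,1]$ and $\delta_\tau=\wt\Delta_\tau-\Delta_\tau\in[-2,2]$. Both are linear in $x_\tau$. Under this model, the law of $p_\tau-\wt m^s_\tau$ restricted to $E_\tau$ is $\wt\nu_{\delta_\tau}$, where
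\[
\wt\nu_\delta(du)=\frac1{2|\Sigma|\sigma}\Big(\int_W\wt F(u)\wt D(u-w-\delta)\,dw\Big)du.
\]
For $|\delta|\le2$ these measures, like $\nu$, are supported in $[-\frac12,\frac72]$. They increase with $\delta$. Their mass $g(\delta)=\frac1{2|\Sigma|\sigma}\int_W\wt\Phi(w+\delta)\,dw$ is convex and nondecreasing, with $g(-2)=0$ and $g(2)\ge\gamma$. Choose $\delta^*\in(-2,2]$ with $g(\delta^*)=\gamma$. Monotonicity of the measures and convexity of $g$ give
\begin{equation}\label{eq:convex}
\|\wt\nu_\delta-\wt\nu_{\delta^*}\|_1=|g(\delta)-\gamma|\ge\tfrac\gamma4|\delta-\delta^*|\qquad\text{for }|\delta|\le2.
\end{equation}

Let $S$ consist of those $\tau\in\mathcal C$ whose context lies in a given halfspace, and put $e(S)=\sqrt{\Gamma\gamma|S|}+\Gamma$. The tests below use two halfspaces for the class, two for $W$, one for $S$, and one more. First split $S$ by the sign of $\delta_\tau-\delta^*$, and apply \eqref{eq:agree} to the events $E_\tau$ in each part. This gives
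\begin{equation}\label{eq:mass}
\sum_{\tau\in S}|g(\delta_\tau)-\gamma|\lesssim e(S).
\end{equation}
Next apply \eqref{eq:agree} to the events $E_\tau\cap\{p_\tau-m^s_\tau>y\}$, $\tau\in S$. Integrate over $y\in[-2,2]$, and use \eqref{eq:mass} to remove the constant term. We obtain
\[
\Big|\sum_{\tau\in S}\Big(\int(u+a_\tau)\,\wt\nu_{\delta_\tau}(du)-\int u\,\nu(du)\Big)\Big|\lesssim e(S).
\]
By \eqref{eq:convex} and \eqref{eq:mass}, replacing $\wt\nu_{\delta_\tau}$ by $\wt\nu_{\delta^*}$ changes this sum by $O(e(S))$. After the replacement, the $\tau$-th term is $\gamma(a_\tau-c)$, where $c=\gamma^{-1}\int u\,(\nu-\wt\nu_{\delta^*})(du)\in[-4,4]$. Also $\gamma\sum_{\tau\in S}|\delta_\tau-\delta^*|\lesssim e(S)$, again by \eqref{eq:convex} and \eqref{eq:mass}. Hence
\[
\gamma\Big|\sum_{\tau\in S}\psi_\tau\Big|\lesssim e(S)
\]
holds both for $\psi_\tau=a_\tau-c$ (the seller) and for $\psi_\tau=a_\tau+\delta_\tau-c-\delta^*$ (the buyer).

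In both cases $\psi_\tau$ is affine in $x_\tau$ and $|\psi_\tau|\le7$. Taking $S=\{\psi_\tau>y\}$ and $S=\{\psi_\tau<-y\}$ shows that $\#\{\tau\in\mathcal C:|\psi_\tau|>y\}\lesssim\Gamma/(\gamma y^2)$ for $0<y\le7$. Integrating against $2y\,dy$ from $1/T$ to $7$ gives $\sum_{\tau\in\mathcal C}\psi_\tau^2\lesssim1+\Gamma\ell/\gamma\lesssim2^kd\ell^3$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:weak}}

All posted prices satisfy $p_t\le q_t$. Write $\bar x=(x,1)$ and $V_k=A^{-2}\mathrm{Id}+\sum_\tau\bar x_\tau\bar x_\tau^\top$, where the sum is over the past scans of class $k$. By Lemma~\ref{lem:ident}, for each plausible model and each agent, the vector $\omega=(\wt\theta^*-\theta^*,-c)$ satisfies $\|\omega\|_{V_k}^2\le\Gamma_k$. Here $\Gamma_k=C2^kd\ell^3$ for a universal $C\ge1$.

Call a round of class $k$ \emph{familiar} if $\|\bar x_t\|^2_{V_k^{-1}}\le\eps^2/(16\Gamma_k)$. By \eqref{eq:pot}, there are $O(2^kd^2\ell^4/\eps^2)$ unfamiliar scans of class $k$.

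Suppose that a familiar scan of class $k$ has created a reference $x'$. Since $V_k$ only grows, $x'$ continues to satisfy the familiarity inequality. In any later familiar round of class $k$, every plausible model therefore has
\[
|(x_t-x')^\top(\wt\theta^*-\theta^*)|=|(\bar x_t-\bar x')^\top\omega|\le\eps/2
\]
for both agents. Such a round is not a scan. Each scan of class $k$ creates a reference with probability $\Omega(2^{-k}\eps^2/\ell)$. So the expected number of familiar scans of class $k$ is $O(2^k\ell/\eps^2)$.

A round of class $k$ has $\Phi(\Delta_t)\le2^{-k}$. Summing over the classes gives
\[
\E\sum_{\text{scans}}\Phi(\Delta_t)\lesssim d^2\ell^5/\eps^2.
\]
This bounds the regret of the scans. It also bounds their expected number of trades, so the number $Z$ of references has $\E Z\lesssim d^2\ell^5$.

Since the true model is plausible, the copy attached to $x'$ satisfies the hypothesis of Lemma~\ref{lem:bal} with $c^*=-x'^\top\theta^*$. Therefore
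\[
\E R_T\lesssim d^2\ell^5/\eps^2+L\ell\eps T+d\ell^4\sqrt{T/\eps}\lesssim\ell^5(d^2/\eps^2+L\eps T).
\]
The choice of $\eps$ concludes the proof.\qed

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

We work with all valuations and prices multiplied by $16$. Let $\xi^s$ be $-3$ or $3$ with probability $\frac12$ each. Let $\xi^b$ be $-5$, $-1$ or $7$ with probabilities $\frac14,\frac12,\frac14$. To each, add an independent perturbation with the symmetric triangular density on $[-\frac1{32},\frac1{32}]$. Both laws are centered, with densities at most $16$. After division by $16$ they are supported in $[-\frac12,\frac12]$ and have densities at most $256$.

Let $0<\eps\le2^{-8}$. The conventions on $\eps$ made for the algorithms do not apply here. Consider a round with $m^s_t=0$ and $m^b_t=\Delta\in\{-\eps,\eps\}$.

\xhdr{The regret of a pair of prices.} Let $f=F(p)$ and $g=D(q-\Delta)$. The expected gain is
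\[
G(f,g)=f\,M_b(g)-g\,M_s(f)+\Delta fg,\qquad M_s(f)=\int_0^fF^{-1},\quad M_b(g)=\int_0^gD^{-1}.
\]
Call $0,\frac12,1$ the seller's nodes, and $0,\frac14,\frac34,1$ the buyer's nodes. At these nodes $M_s$ takes the values $0,-\frac32,0$, and $M_b$ takes the values $0,\frac74,\frac54,0$. Hence
\[
G(\tfrac12,\tfrac34)=\tfrac74+\tfrac38\Delta,\qquad G(1,\tfrac14)=\tfrac74+\tfrac14\Delta,
\]
and $G\le\frac32+\eps$ at every other pair of nodes. The two displayed pairs are realized by the single prices $-2$ and $5$. We call them \emph{good}. Let $(f^*,g^*)$ be the better one, so $g^*=\frac34$ if $\Delta>0$ and $g^*=\frac14$ if $\Delta<0$.

Round $f$ and $g$ independently and without bias to adjacent nodes $f'$ and $g'$. Let $\rho$ be the probability that $(f',g')$ is not good. By independence, $1-\rho\le\max\{\Prob(g'=\frac14),\Prob(g'=\frac34)\}$. This implies $\dist(g,\{\frac14,\frac34\})\le\rho$. Likewise $\dist(f,\{\frac12,1\})\le\rho$.

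Between adjacent nodes, the slopes of $M_s$ and $M_b$ are within $\frac1{32}$ of those of their linear interpolants. So $G(f,g)\le\E G(f',g')+\rho/16$. A pair of nodes that is not good loses at least $\frac14-2\eps\ge\frac3{16}$ against $(f^*,g^*)$. The worse good pair loses $\eps/8$. The regret of the round is therefore at least $\rho/8$, plus $\eps/8$ times the probability of the worse good pair. In particular,
\begin{equation}\label{eq:reg}
\mathrm{reg}\ge\tfrac18\dist(g,\{\tfrac14,\tfrac34\})\qquad\text{and}\qquad\mathrm{reg}\ge\tfrac\eps8|g-g^*|.
\end{equation}
The same argument shows that the regret is nonnegative when $\Delta=0$.

\xhdr{The information in a pair of prices.} The seller's bit does not depend on $\Delta$. The buyer's bit has mean $g_\pm=D(q\mp\eps)$ when $\Delta=\pm\eps$. Put $g_0=(g_++g_-)/2$ and $y=g_+-g_-\le32\eps$.

At distance $h$ from the nearer end of a triangular bump, the density is of order $h$ and the mass up to that end is of order $h^2$. So for each buyer's node $c$, the density of $\xi^b$ at $v$ is $O(\sqrt{|D(v)-c|})$. As $D$ is monotone, this gives $y^2\lesssim\eps^2\max_\pm|g_\pm-c|$. Taking $c=0$ and $c=1$ gives $y^2\lesssim\eps^2g_0(1-g_0)$. For either sign and any node, we also get $y^2\lesssim\eps^2(|g_\pm-c|+y)$, and hence $y^2\lesssim\eps^2(|g_\pm-c|+\eps^2)$.

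Write $\mathrm{reg}_\pm$ for the regret when $\Delta=\pm\eps$. We claim that
\begin{equation}\label{eq:kl}
\mathrm{KL}\big(\mathrm{Ber}(g_\pm)\,\|\,\mathrm{Ber}(g_0)\big)\lesssim\eps^2\,\mathrm{reg}_\pm+\eps^4.
\end{equation}
The divergence vanishes if $y=0$, and is otherwise at most $y^2/(4g_0(1-g_0))$. If $g_0\in[\frac18,\frac78]$, use the last bound on $y^2$ and \eqref{eq:reg}. If not, the divergence is $O(\eps^2)$, while \eqref{eq:reg} gives $\mathrm{reg}_\pm\ge\frac1{128}$. This proves \eqref{eq:kl}.

\xhdr{The instance.} Let $k=\min\{d,T,\lfloor A^{6/5}T^{2/5}\rfloor\}$ and $n=\lfloor T/k\rfloor$. Let $\eps=c_0n^{-1/3}$ for a small constant $c_0$. For $i=1,\dots,k$, present the $i$-th basis vector for a block of $n$ rounds. In any remaining rounds present the context $0$. Let $\theta^s=0$ and $\theta^b=\eps\omega$, where $\omega$ is uniform in $\{\pm1\}^k\times\{0\}^{d-k}$. Then $\|\theta^b\|\le2c_0k^{5/6}T^{-1/3}\le A$.

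Fix a block $i$. The history before it is independent of $\omega_i$. Let $\Prob_\pm$ be the law of the history through the end of the block given $\omega_i=\pm1$, and let $R_\pm$ be the corresponding expected regret in the block. Let $\Prob_0$ be the law obtained when the buyer's bits in the block have mean $g_0$. By \eqref{eq:kl} and the chain rule,
\[
\mathrm{KL}(\Prob_\pm\|\Prob_0)\lesssim\eps^2R_\pm+n\eps^4.
\]

We claim that $R_++R_-\ge n\eps/128$. We may assume $R_\pm\le n\eps$. Both divergences are then $O(c_0^3)$. For small $c_0$, Pinsker's inequality gives $\mathrm{TV}(\Prob_+,\Prob_-)\le\frac12$.

Let $N$ count the rounds of the block with $q_t\le-1$, and note that $D(-1)=\frac12$. If $\omega_i=1$, a round with $q_t>-1$ has $g\le\frac58$. If $\omega_i=-1$, a round with $q_t\le-1$ has $g\ge\frac38$. By \eqref{eq:reg}, each such round costs at least $\eps/64$. Thus
\[
R_++R_-\ge\frac\eps{64}\big(n-\E_+N+\E_-N\big)\ge\frac{n\eps}{128}.
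\]
Summing over the blocks, the regret averaged over $\omega$ is $\Omega(kn\eps)=\Omega(k^{1/3}T^{2/3})$. Some $\omega$ attains at least this average, and the choice of $k$ gives the stated bound.\qed

\end{document}
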